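# The q-Ehrhart series of a lattice polygon need not be rational

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiner and Rhoades conjectured that the q-Ehrhart series of every lattice polytope is a rational function. We disprove this in dimension two, the smallest possible. For an explicit lattice quadrilateral we compute the series exactly: the coefficient of $t^m$ has $q$-degree $\lfloor m(25-\sqrt{15})/2\rfloor$, and the series is not even D-finite. We also construct smooth counterexamples in every dimension at least two, and simplex counterexamples in every dimension at least three.

## 1. Introduction

Let $A\subset\mathbb Z^n$ be finite. The top-degree forms of the polynomials vanishing on $A$ generate a homogeneous ideal. Let $\operatorname{Hilb}(A;q)$ be the Hilbert series of the quotient by this ideal; it is a polynomial whose value at $q=1$ is $|A|$. For a lattice polytope $Q$, Reiner and Rhoades [RR] define

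$$i_Q(m;q)=\operatorname{Hilb}(mQ\cap\mathbb Z^n;q),\qquad \operatorname{Ehr}_Q(t,q)=\sum_{m\ge0}i_Q(m;q)\,t^m .$$

The series $\overline{\operatorname{Ehr}}_Q$ is defined in the same way from the interior lattice points of $mQ$, $m\geq 1$. Their main conjecture is a $q$-analogue of the theorems of Ehrhart and Macdonald. It includes the following assertion.

**Conjecture** ([RR, Conjecture 1.1]). *For every lattice polytope $Q$, the series $\operatorname{Ehr}_Q$ and $\overline{\operatorname{Ehr}}_Q$ are rational functions of $t$ and $q$, related by a $q$-analogue of Ehrhart–Macdonald reciprocity.*

### Previous results

Rationality and reciprocity are known for:

- segments, antiblocking polytopes, cross-polytopes, and order and chain polytopes (Reiner–Rhoades [RR]);
- unimodular zonotopes (Crowley–Partida [CP]);
- hypersimplices and related slices of cubes (Libman–Miller [LM]);
- type A alcoved polytopes (Konoike–Miyashita–Tani [KMT]);
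- polytopes whose harmonic algebra is finitely generated and Cohen–Macaulay (Miyashita [Mi]).

The harmonic algebra is a bigraded algebra with Hilbert series $\operatorname{Ehr}_Q$. Cavey [Ca], using work of González and Karu [GK], showed that it need not be finitely generated. This does not decide rationality, which is recorded as open in [Ca] and [LM]. To my knowledge, no counterexample was known in any dimension.

### New results

Call a series in $\mathbb C[q][[t]]$ *D-finite* if it satisfies a nonzero linear differential equation in $t$ with coefficients in $\mathbb C[t,q]$. Rational and algebraic series are D-finite. Put

$$P=\operatorname{conv}\{(0,0),(3,-1),(11,3),(3,9)\},\qquad \mu=\frac{25-\sqrt{15}}2=10.56\ldots$$

**Theorem A.** *Let $m\ge0$ and $\kappa=\lfloor\mu m\rfloor-10m$. Then*

$$i_P(m;q)=\sum_{d=0}^{10m-1}(d+1)q^d+\sum_{k=0}^{\kappa-1}(10m-4k-2)q^{10m+k}+(5m^2-10m\kappa+2\kappa^2+1)\,q^{10m+\kappa},$$

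*and this polynomial has degree $\lfloor \mu m\rfloor$. Neither $\operatorname{Ehr}_P$ nor $\overline{\operatorname{Ehr}}_P$ is D-finite. In particular, the conjecture is false.*

**Theorem B.** *Every lattice polygon is a Minkowski summand of a smooth lattice polygon for which neither series is D-finite. Smooth lattice polytopes with this property exist in every dimension at least two.*

**Theorem C.** *For the tetrahedron*

$$S=\operatorname{conv}\{(0,0,0),(3,-1,0),(11,3,0),(3,9,90)\},$$

*the series $\operatorname{Ehr}_S$ is not D-finite. Lattice simplices with this property exist in every dimension at least three.*

We do not decide the special case of triangles.

### Method

Zahariuc [Za] uses the group law $x+x'+\varepsilon xx'$, which degenerates $\mathbb G_m$ to $\mathbb G_a$, to exhibit a compactified vector group as a limit of the toric Losev–Manin space. This degeneration suggested the problem, since the $q$-grading lives on its additive fibre. We compute the grading on the multiplicative fibre. The dictionary we use, Lemma 2.1, is due to Cavey [Ca], building on [RR].

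Unlike the additive fibre, the multiplicative fibre has nontrivial finite subgroups. We pull back along an isogeny, so that blowing up the identity becomes blowing up a finite subgroup. For suitable subgroups of orders 5 and 7, the blown-up surface has both a monomial involution and a Bertini or Geiser involution. Their product has irrational nef eigenvectors, which control $\deg i_Q(m;q)$. For order 7, the toric surface is the Losev–Manin surface $\overline L_3$.

Using two involutions to produce irrational nef classes goes back to Wehler [We], and using such classes to produce irrational asymptotics goes back to Cutkosky [Cu]. Counting lattice points by rows along the curve $u=1$ is in the spirit of [GK]. Blown-up toric surfaces with non-polyhedral effective cones were constructed by a different mechanism in [CLTU].

We work over $\mathbb C$ and write $x_+=\max(x,0)$.

## 2. Preliminaries

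### 2.1. From the additive group to the torus

For a bounded set $A\subset\mathbb R^n$, let $L(A)$ be the space of Laurent polynomials in $u_1,\dots,u_n$ with exponents in $A$. Let $L(A,d)$ be the subspace vanishing to order at least $d$ at $(1,\dots,1)$, and put $\ell(A,d)=\dim L(A,d)$. For $d\le 0$ there is no vanishing condition.

For $\varepsilon\ne0$, the substitution $u_i=1+\varepsilon x_i$ identifies the $n$-th power of the group above with the torus. If $f$ has order $d$, then $\varepsilon^{-d}f(1+\varepsilon x)$ tends to a nonzero form of degree $d$ as $\varepsilon\to0$. Thus $L(A)$ degenerates to the graded space $\bigoplus_d L(A,d)/L(A,d+1)$ of functions on $\mathbb G_a^n$. Its Hilbert series is the one we want.

**Lemma 2.1.** *Let $A\subset\mathbb Z^n$ be finite, and let $r_A(d)$ be the rank of the map restricting polynomials of degree less than $d$ to $A$. Then*

$$\ell(A,d)=|A|-r_A(d),\qquad \operatorname{Hilb}(A;q)=\sum_d\bigl(\ell(A,d)-\ell(A,d+1)\bigr)q^d .$$

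*Proof.* Apply polynomials in the invariant vector fields $u_i\partial/\partial u_i$ and evaluate at the identity. This shows that $\sum c_au^a$ has order at least $d$ if and only if $\sum c_a\,p(a)=0$ for every polynomial $p$ of degree less than $d$. The first formula follows. The coefficient of $q^d$ in $\operatorname{Hilb}(A;q)$ is $r_A(d+1)-r_A(d)$, which gives the second. ∎

In particular, $\deg i_Q(m;q)$ is the largest order of a nonzero element of $L(mQ)$.

### 2.2. Irrational slopes

Say that a sequence $p_m\in\mathbb C[q]$ *has slope* $s$ if $\deg p_m\le sm+O(1)$ and $\limsup(\deg p_m)/m=s$.

We use two standard facts [St, §6.4]. A polynomial multiple of a D-finite series is D-finite. The coefficients of a D-finite series satisfy a nontrivial linear recurrence with coefficients in $\mathbb C[m,q]$.

**Lemma 2.2.** *If $(p_m)$ has irrational slope $s$, then $\sum p_mt^m$ is not D-finite.*

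*Proof.* Suppose that $\sum_{i=0}^r c_i(m,q)p_{m+i}=0$ for all large $m$, where $r\geq1$ and not all $c_i$ vanish. For each nonzero $c_i$ let $d_i=\deg_qc_i$. Choose $m_0$ so that, for $m\ge m_0$, the recurrence holds and these degrees do not drop when $m$ is substituted.

The numbers $d_i+si$ are distinct. Let $i_0$ give the largest, and choose $\eta>0$ so that it exceeds all the others by at least $\eta$. Put $e_n=\deg p_n-sn$.

Suppose $n\ge m_0+r$ and $p_n\neq0$. In the recurrence for $m=n-i_0$, some other term has degree at least that of $c_{i_0}p_n$. Hence there is $n'\ge n-r$ with $e_{n'}\ge e_n+\eta$.

This step can be repeated at least $\lfloor (n-m_0)/r\rfloor$ times. Since $(e_n)$ is bounded above, we get $e_n\le-\eta n/r+O(1)$. This contradicts $\limsup e_n/n=0$. ∎

**Corollary 2.3.** *If $Q$ is full-dimensional and $(i_Q(m;q))_m$ has irrational slope, then neither $\operatorname{Ehr}_Q$ nor $\overline{\operatorname{Ehr}}_Q$ is D-finite.*

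*Proof.* Some dilate $jQ$ has an interior lattice point $p$. For $m\ge j$ we have $p+(m-j)Q\subset\operatorname{int}(mQ)\subset mQ$. By Lemma 2.1 the two sequences have the same slope. ∎

### 2.3. Isogenies and nef classes

Let $\varphi:T\to T'$ be an isogeny of two-dimensional tori, with kernel $G$ and pullback map $\Lambda$ on exponents. Let $Q$ be a lattice polygon for $T'$. Let $Y$ be a projective toric surface for $T$ whose fan refines the normal fan of $\Lambda Q$.

Let $Z$ be the blow-up of $Y$ at the points of $G$, and $E$ the sum of the exceptional curves. Let $H_Q$ be the pullback to $Z$ of the nef and big divisor with polygon $\Lambda Q$. Since $\varphi$ is étale, pullback gives

$$L(mQ,d)\cong H^0(Z,mH_Q-dE)^G\qquad(m,d\ge0).\tag{1}$$

**Lemma 2.4.** *Let $Z$ be a projective surface with at worst du Val singularities, with canonical class $K$ satisfying $K^2<0$. Let $\phi$ be an automorphism. Let $U\subset N^1(Z)_{\mathbb R}$ be a three-dimensional $\phi^*$-stable subspace containing $K$ and a nef class $H$ with $H^2>0$. Suppose that the trace of $\phi^*$ on $U/\mathbb RK$ exceeds 2. Then every $N\in U$ satisfying*

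$$N\cdot K=0,\qquad N^2\ge0,\qquad N\cdot H\ge0$$

*is nef.*

*Proof.* The projection of $H$ to the plane $V=U\cap K^\perp$ has positive square. By the Hodge index theorem, $V$ has signature $(1,1)$. An isometry of such a plane with trace greater than 2 has eigenvalues $\lambda>1$ and $\lambda^{-1}$, with isotropic eigenlines.

Write $H=\xi_++\xi_-+cK$ accordingly, so that $\xi_+\cdot\xi_->0$. The classes

$$\xi_\pm=\lim_{n\to\infty}\lambda^{-n}(\phi^*)^{\pm n}H$$

are nef. Write $N=a\xi_++b\xi_-$. The hypotheses give $ab\ge0$ and $a+b\ge0$, so $a,b\ge0$. ∎

We also use the following classical facts ([Do, Chapter 8]; see [HW] for the singular case).

- A surface with du Val singularities, $-K$ ample and $K^2=1$ is a double cover of $\mathbb P(1,1,2)$. The covering (Bertini) involution preserves every member of $|-K|$. It acts on numerical classes by $N\mapsto 2(N\cdot K)K-N$.
- The blow-up of $\mathbb P^2$ at seven points, no three on a line and no six on a conic, is a double cover of $\mathbb P^2$ via $|-K|$. The covering (Geiser) involution commutes with every automorphism. It acts by $N\mapsto(N\cdot K)K-N$.

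## 3. The quadrilateral

### 3.1. The surface

Take the isogeny

$$(u,v)=\varphi(x,y)=(x^3/y,\;y^2/x),\qquad G=\{(\zeta,\zeta^3):\zeta^5=1\}.$$

Then $\Lambda(a,b)=(3a-b,\,2b-a)$. The polygon $\Lambda P$ is a lattice translate of $5(R_0+R_1)$, where

$$R_0=\operatorname{conv}\{(0,1),(2,0),(3,0),(0,2)\},\qquad R_1=\operatorname{conv}\{(0,0),(3,0),(0,2)\}.$$

The toric surface of $R_1$ is $W=\mathbb P(1,2,3)$, with rays $(1,0),(0,1),(-2,-3)$. The toric surface $Y$ of $R_0$ has the additional ray $(1,2)$. It is the blow-up of $W$ along the ideal $(x^2,y)$, supported at the origin $o$ of the $(x,y)$-plane. The polygons $R_1-(1,1)$ and $R_0-(1,1)$ are the anticanonical polygons of $W$ and $Y$. Both surfaces are Gorenstein toric surfaces, so their singularities are du Val.

Let $Z=\operatorname{Bl}_GY$, and let $H_0,H_1$ be the classes on $Z$ given by $R_0,R_1$. Then $H_P=5H_0+5H_1$ and

$$H_0^2=4,\quad H_0\cdot H_1=H_1^2=6,\quad H_i\cdot E=0,\quad E^2=-5,\quad -K_Z=H_0-E .$$

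Let $C\subset Z$ be the strict transform of the curve $y=x^3$, that is, $u=1$. The Newton segment of $y-x^3$ meets every edge of $R_0$. So this section of $H_0$ vanishes on no boundary curve. It has multiplicity one at each point of $G$. Hence $C$ is an integral curve with $C\sim-K_Z$ and $C^2=-1$.

**The monomial involution.** Let $\sigma(x,y)=(y/x^2,\,y^2/x^3)$. This involution fixes $G$ pointwise. It exchanges the rays $(1,0)$ and $(-2,-3)$, and the rays $(0,1)$ and $(1,2)$. So it acts on $Z$, with $\sigma^*E=E$.

On exponents it sends $R_1$ to $R_2=\operatorname{conv}\{(0,0),(-6,3),(-6,4)\}$, and $R_1+R_2=3R_0-(6,0)$. Therefore

$$\sigma^*H_1=3H_0-H_1\equiv 3E-H_1\pmod{K_Z}.$$

**The Bertini involution.** Consider the anticanonical pencil

$$s_1(y-x^3)+s_2(y^2-x)=0$$

on $W$. No member contains the curve at infinity, and there is no base point on that curve. The base scheme is given by $y=x^3$, $x^6=x$, so it is the reduced scheme $G\cup\{o\}$.

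Every member is integral. This is clear if $s_1s_2=0$. Otherwise the equation is quadratic in $y$, with discriminant of odd degree in $x$.

On $W'=\operatorname{Bl}_GW$, the strict transforms therefore form a pencil of integral curves in $|-K_{W'}|$. It has self-intersection 1 and the single base point $o$. In particular $-K_{W'}$ is nef. An integral curve of anticanonical degree zero would lie in any member it meets, and hence equal that member, which has degree 1. So there is no such curve, and $-K_{W'}$ is ample by Nakai's criterion.

The Bertini involution of $W'$ preserves $o$ and the curve $y=x^3$. It thus preserves the ideal $(y-x^3)+\mathfrak m_o^2=(x^2,y)$, and lifts to an automorphism $\beta$ of $Z$. Since $-K_{W'}$ pulls back to $H_1-E$,

$$\beta^*H_1=11H_1-12E,\qquad \beta^*E=10H_1-11E.$$

**The nef classes.** Let $U=\langle H_0,H_1,E\rangle$. In the basis $H_1,E$ of $U/\mathbb RK_Z$,

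$$\sigma^*\beta^*=\begin{pmatrix}-1&0\\3&1\end{pmatrix}\begin{pmatrix}11&10\\-12&-11\end{pmatrix}=\begin{pmatrix}-11&-10\\21&19\end{pmatrix}.$$

The trace is 8, so Lemma 2.4 applies with $H=H_1$. For real $m,k$ put

$$N(m,k)=mH_P-(10m+k)E-5kC,\qquad g(m,k)=5m^2-10mk+2k^2.$$

The intersection numbers above give

$$N(m,k)\cdot C=0,\qquad N(m,k)^2=10\,g(m,k),\qquad N(m,k)\cdot H_1=60m-30k.$$

The smaller root of $g(1,k)$ is $\theta=(5-\sqrt{15})/2=\mu-10$. We conclude that

$$N(m,k)\text{ is nef whenever }0\le k\le\theta m.\tag{2}$$

### 3.2. The dimensions

**Proposition 3.1.** *For integers $m\ge1$ and $d\geq 0$,*

$$\ell(mP,d)=\begin{cases}55m^2+5m+1-\binom{d+1}2,& d\le10m,\\ g(m,d-10m)+1,&10m\le d\le\mu m,\\ 0,&d>\mu m.\end{cases}$$

*Proof.* Write $d=10m+k$.

*Vanishing.* We have

$$(mH_P-dE)\cdot N(1,\theta)=N(m,k)\cdot N(1,\theta)=10\sqrt{15}\,(\theta m-k).$$

This is negative if $d>\mu m$. By (1) and (2), $\ell(mP,d)=0$ in that case.

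Now let $0\le k\le\theta m$. In particular $k<m$.

*Lower bound.* By Pick's formula, $mP$ has $55m^2+5m+1$ lattice points. They lie in $10m+1$ horizontal rows. The number $r_b$ of points at height $b$ satisfies

$$r_{-m+\rho}=5\rho+1\quad(0\le\rho\le m),\qquad r_{9m-\rho}=\rho+2\lfloor\rho/3\rfloor+1\quad(0\le\rho\le6m),$$

and $r_b\ge5m+1$ for $0\le b\le3m$. Thus exactly $4k$ rows have at most $5k$ points. Their sizes are $5j+1,\,5j+1,\,5j+2,\,5j+3$ for $0\le j<k$. It follows that $\sum_b(5k-r_b)_+=10k^2+3k$.

Let $M_n$ be the space of Laurent polynomials $f$ with $(u-1)^nf\in L(mP)$. Its dimension is $\sum_b(r_b-n)_+$. Let $J_n$ send $f\in M_n$ to its Taylor coefficients of order less than $d-n$ at $(1,1)$. Then $\ker J_n$ is isomorphic to the space of multiples of $(u-1)^n$ in $L(mP,d)$. Put

$$\chi_n=\dim M_n-\binom{d-n+1}2 .$$

Then $\dim\ker J_n\ge\chi_n$, with equality if $J_n$ is surjective. The row count gives

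$$\chi_{5k}=55m^2+5m+1-5k(10m+1)+10k^2+3k-\binom{10m-4k+1}{2}=g(m,k)+1,$$

$$\chi_{5k+1}=\chi_{5k}-(10m+1-4k)+(10m-4k)=g(m,k).$$

In particular $\ell(mP,d)\ge g(m,k)+1$.

*Upper bound.* Put $n=5k+1$. The line bundle $mH_P-dE-jC$ has degree $j-5k$ on the integral curve $C$. Its restriction to $C$ has no sections for $j<5k$, and at most a one-dimensional space of sections for $j=5k$. Hence

$$\ell(mP,d)\le\dim\ker J_n+1.$$

The Cartier divisor $N(m,k)$ is nef by (2). It is big because $\theta$ is irrational, so that $g(m,k)>0$. Kawamata–Viehweg vanishing [KM, Theorem 2.70] gives $H^1(Z,K_Z+N(m,k))=0$. Now

$$K_Z+N(m,k)\sim mH_P-nH_0-(d-n)E .$$

So the sections of $mH_P-nH_0$ realize arbitrary Taylor coefficients of order less than $d-n$, simultaneously at all points of $G$.

Since the Newton segment of $y-x^3$ meets every edge of $R_0$, these sections are the Laurent polynomials $f(x,y)$ for which $(x^3/y-1)^nf$ has exponents in $m\Lambda P$. Averaging over $G$ shows that $J_n$ is surjective. Therefore $\ell(mP,d)\le\chi_n+1=g(m,k)+1$.

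*The range $d\le10m$.* For $k=0$ we have found

$$\ell(mP,10m)=5m^2+1=\dim L(mP)-\binom{10m+1}2 .$$

So the conditions for vanishing to order $10m$ are independent, and so is every subset of them. ∎

**Proof of Theorem A.** The case $m=0$ is trivial. For $m\ge1$ the formula follows from Lemma 2.1, Proposition 3.1 and the identity $g(m,k)-g(m,k+1)=10m-4k-2$. The last coefficient $g(m,\kappa)+1$ is positive, so the degree is $\lfloor\mu m\rfloor$. Apply Corollary 2.3. ∎

For example,

$$i_P(1;q)=1+2q+\dots+10q^9+6q^{10},\qquad i_P(2;q)=1+2q+\dots+20q^{19}+18q^{20}+3q^{21}.$$

## 4. Smooth polygons from the Losev–Manin surface

### 4.1. The surface

In this section take

$$\varphi(x,y)=(x^2y,\;y^3/x),\qquad G=\{(\zeta,\zeta^5):\zeta^7=1\},\qquad \Delta=\operatorname{conv}\{(0,0),(3,-1),(1,2)\}.$$

Then $\Lambda\Delta=\operatorname{conv}\{(0,0),(7,0),(0,7)\}$. Let $Y=\overline L_3$ be the blow-up of $\mathbb P^2$ at the three coordinate points, and let $Z=\operatorname{Bl}_GY$.

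Let $h$ be the class of a line, let $e$ be the sum of the three exceptional curves over the coordinate points, and put $h'=2h-e$. Then $H_\Delta=7h$ and $H_{-\Delta}=7h'$. Also

$$h^2=h'^2=1,\quad h\cdot h'=2,\quad E^2=-7,\quad -K_Z=h+h'-E,\quad K_Z^2=-1.$$

No line $s_1x+s_2y+s_3=0$ contains three points of $G$. If all $s_i$ are nonzero, then at such a point $s_1x$ lies on two fixed circles with different centres, which leaves at most two possibilities. If some $s_i$ is zero, use the fact that $x$, $y$ and $x/y$ are injective on $G$.

No conic contains six points of $G$. Indeed, $1,x,y,x^2,xy,y^2$ restrict to six distinct characters of $G$, so any linear combination is orthogonal to the seventh character. If it vanishes at six points, it vanishes at all seven, and is therefore zero.

So $\operatorname{Bl}_G\mathbb P^2$ has a Geiser involution. This involution commutes with the action of $G$, and hence permutes the fixed points of $G$. These are the three coordinate points. It therefore lifts to an automorphism $\gamma$ of $Z$, with

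$$\gamma^*h=8h-3E,\qquad\gamma^*E=21h-8E.$$

The inversion $\iota$ of the torus also acts on $Z$. It satisfies $\iota^*E=E$ and $\iota^*h=h'\equiv E-h\pmod{K_Z}$. In the basis $h,E$ of $\langle h,h',E\rangle/\mathbb RK_Z$,

$$\iota^*\gamma^*=\begin{pmatrix}-1&0\\1&1\end{pmatrix}\begin{pmatrix}8&21\\-3&-8\end{pmatrix}=\begin{pmatrix}-8&-21\\5&13\end{pmatrix},$$

which has trace 5. The classes

$$\xi_\pm=(7\pm\sqrt{21})\,h+(7\mp\sqrt{21})\,h'-6E$$

satisfy $\xi_\pm^2=\xi_\pm\cdot K_Z=0$, $\xi_\pm\cdot h>0$ and $\xi_+\cdot\xi_-=84$. By Lemma 2.4 they are nef.

Let $C_1,C_2,C_3\subset Z$ be the strict transforms of the cubics

$$x^3=y^2z,\qquad y^3=z^2x,\qquad z^3=x^2y.$$

Each cubic passes simply through all points of $G$. Their multiplicities at the coordinate points are the three cyclic permutations of $(0,1,2)$. Hence

$$C_i^2=-3,\qquad C_i\cdot C_j=0\ \ (i\ne j),\qquad C_i\cdot\xi_\pm=0,\qquad C_1+C_2+C_3\sim3(h+h'-E).$$

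These curves are the closures of the one-parameter subgroups with directions $\pm(2,3)$, $\pm(3,1)$, $\pm(1,-2)$. Each maximal cone of $Y$ has one of these six vectors in its interior. So $C_1\cup C_2\cup C_3$ contains all six torus-fixed points of $Y$.

### 4.2. The slope

Let $R$ be a lattice polygon. Choose a smooth toric surface $Y'\to Y$ whose fan refines the normal fan of $\Lambda R$. Let $\pi:Z'=\operatorname{Bl}_GY'\to Z$ be the induced morphism. We keep the symbols $h,h',E,\xi_\pm$ for their pullbacks. Put

$$\alpha=H_R\cdot h,\qquad \alpha'=H_R\cdot h',\qquad s_0=\frac{\alpha+\alpha'}6-\frac{\sqrt{21}}{42}\,|\alpha-\alpha'|.$$

The numbers $\alpha,\alpha'$ are integers.

**Proposition 4.1.** *Let $Q=R+\nu\Delta+\nu(-\Delta)$. For every sufficiently large integer $\nu$, the sequence $(i_Q(m;q))_m$ has slope $s_0+7\nu$.*

*Proof.* Put $s=s_0+7\nu$. Then

$$H_Q-sE=(H_R-s_0E)+\tfrac{7\nu}3\,\pi^*(C_1+C_2+C_3).\tag{3}$$

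The two numbers

$$(H_Q-sE)\cdot\xi_\pm=(H_R-s_0E)\cdot\xi_\pm=7(\alpha+\alpha')\pm\sqrt{21}(\alpha-\alpha')-42s_0$$

are nonnegative, and at least one is zero. For the corresponding nef class $\xi$ we have $(mH_Q-dE)\cdot\xi=42(sm-d)$. By (1), $\deg i_Q(m;q)\le sm$.

Let $\Gamma_1,\dots,\Gamma_r$ be the strict transforms of $C_1,C_2,C_3$ together with the $\pi$-exceptional curves. Their classes are independent and orthogonal to $\xi_\pm$. Since $Y$ has Picard number 4, the space $N^1(Y')_{\mathbb R}\oplus\mathbb RE$ has dimension $r+2$. So the $\Gamma_i$ and $\xi_\pm$ form a basis of it, and we can write

$$H_R-s_0E=a_+\xi_++a_-\xi_-+\sum n_i\Gamma_i .$$

Intersecting with $\xi_\mp$ shows that $a_\pm\ge0$.

Every $\Gamma_i$ has positive coefficient in $\pi^*(C_1+C_2+C_3)$, because the $C_j$ cover the torus-fixed points. By (3), $H_Q-sE$ is therefore pseudoeffective for large $\nu$.

Since $H_Q$ is big, so is $H_Q-s'E$ for every rational $s'$ with $0<s'<s$. Some multiple of it has a nonzero section. The product of the $G$-translates of this section is invariant, and so are its powers. By (1), $\deg i_Q(m;q)\ge s'm$ for infinitely many $m$. ∎

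**Proof of Theorem B.** Start with any lattice polygon. Add to it a smooth lattice polygon whose normal fan refines those of the given polygon, of $\Delta$ and of $-\Delta$. Call the sum $R$.

Adding $\Delta$ changes $\alpha-\alpha'$ by $-7$. After doing so if necessary, we may assume that $\alpha\ne\alpha'$, so that $s_0$ is irrational. The polygon $Q$ of Proposition 4.1 has the same smooth normal fan as $R$, and Corollary 2.3 applies to it.

The polynomial $i_Q(m;q)$ is multiplicative under Cartesian products [RR, §1.2], and $i_{[0,1]}(m;q)=1+q+\dots+q^m$. So the smooth polytope $Q\times[0,1]^{n-2}$ has the irrational slope $s_0+7\nu+n-2$. ∎

## 5. The tetrahedron

Use coordinates $(a,b,c)$ on $\mathbb Z^3$, with corresponding variables $u,v,w$. The tetrahedron $S$ has volume 300 and projects onto $P$. Its dilate $mS$ is given by

$$c\ge0,\qquad c\ge11b-3a,\qquad c\le3a+9b,\qquad 2c\le45m-9a+18b .$$

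We will show that the coefficients of $(1-t^{11}q^{180})\operatorname{Ehr}_S$ have slope $\mu$. Put

$$\Phi(m,d)=300m^3-\tfrac16\,d_+^3+\tfrac{15}7\,(d-10m)_+^3 .$$

**Lemma 5.1.** *For $10m\le d\le11m$ we have $\ell(mS,d)\ge\Phi(m,d)-O(m^2)$.*

*Proof.* Put $k=d-10m$. Let $I$ be the space of polynomials in $a,b,c$ of degree less than $d$ that vanish on $mS\cap\mathbb Z^3$. By Lemma 2.1,

$$\ell(mS,d)=|mS\cap\mathbb Z^3|-\binom{d+2}3+\dim I.$$

It suffices to prove that $\dim I\ge\frac{15}7k^3-O(m^2)$.

Let

$$\Omega=\{(i,j)\in\mathbb Z_{\ge0}^2:\ i/5+7j/18<k\},\qquad V_0=\operatorname{span}\{a^ic^j:(i,j)\in\Omega\}.$$

Because $7/18>1/5$, the space $V_0$ is preserved when an affine function of $a$ is added to $c$. Let $V$ be the space of polynomials in $V_0\otimes\mathbb C[b]$ of total degree less than $d$. Then $\dim V=\sum_\Omega(d-i-j)$. On each of the $10m+1$ slices $b=\text{const}$, elements of $V$ restrict to elements of $V_0$.

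Consider a triangle in the $(a,c)$-plane with base on $c=0$ and apex vertically above a point of the base. Let $B_j$ be the set of $a$-coordinates of its lattice points at height $j$, so that $B_0\supset B_1\supset\cdots$. If $(i,j)\in\Omega$ and $i\ge|B_j|$, then

$$a^{\,i-|B_j|}\prod_{a_0\in B_j}(a-a_0)\cdot c(c-1)\cdots(c-j+1)$$

lies in $V_0$ and vanishes at every lattice point of the triangle. These polynomials have distinct leading monomials. So the rank of $V_0$ on these lattice points is at most $|\Omega|$ minus the number of such pairs $(i,j)$.

We apply this at the two ends of $mS$.

- Let $b=-m+\rho$ with $0\le\rho\le m$. The slice has vertices $(3m-3\rho,0)$, $(3m+2\rho,0)$, $(3m,9\rho)$. Its row at height $j$ is empty or has length $5(\rho-j/9)$. So $|B_j|\le i$ whenever $\rho\le(i-1)/5+j/9$.
- Let $b=9m-\rho$ with $0\le\rho\le6m$, and use $c+3a-11b$ in place of $c$. The slice has vertices $(3m-\rho/3,0)$, $(3m+4\rho/3,0)$, $(3m,2\rho)$. Its row at height $j$ is empty or has length $\frac53(\rho-j/2)$. So $|B_j|\le i$ whenever $\rho\le3(i-1)/5+j/2$.

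For $(i,j)\in\Omega$ these two bounds on $\rho$ are less than $m$ and $3m$ respectively, so they stay within the stated ranges. Thus each $(i,j)\in\Omega$ is subtracted on at least $\frac45i+\frac{11}{18}j-1$ slices. On the remaining slices we bound the rank by $|\Omega|$. The rank of $V$ on $mS\cap\mathbb Z^3$ is therefore at most

$$\sum_\Omega\Bigl(10m+2-\tfrac45i-\tfrac{11}{18}j\Bigr).$$

Subtracting this from $\dim V$ and comparing the sum with an integral gives

$$\dim I\ \ge\ \sum_\Omega\Bigl(k-\frac i5-\frac{7j}{18}-2\Bigr)=\frac16\cdot5\cdot\frac{18}7\,k^3+O(m^2)=\frac{15}7k^3+O(m^2).\qquad∎$$

**Proof of Theorem C.** Let $F=u^{33}v^9(w-1)^{180}$, which has order 180. Its Newton segment lies in $11S$ and meets all four facets. Hence $Ff\in L(mS)$ if and only if $f\in L((m-11)S)$, where this space is taken to be zero for $m<11$. It follows that

$$\delta(m,d):=\ell(mS,d)-\ell((m-11)S,\,d-180)$$

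is the dimension of the image of $L(mS,d)$ modulo $(w-1)^{180}$.

For an element of $L(mS,d)$, the coefficient of $(w-1)^j$ lies in $L(mP,d-j)$. Therefore

$$0\le\delta(m,d)\le180\,\ell(mP,\,d-179).\tag{4}$$

Write $(1-t^{11}q^{180})\operatorname{Ehr}_S=\sum p_m(q)t^m$. By Lemma 2.1,

$$p_m=\sum_d\bigl(\delta(m,d)-\delta(m,d+1)\bigr)q^d .$$

So $\deg p_m=\max\{d:\delta(m,d)>0\}$. By (4) and Proposition 3.1, $\deg p_m\le\mu m+179$.

Suppose that $(p_m)$ does not have slope $\mu$. Then there is $s$ with $0<s<\mu$ such that $\delta(m,d)=0$ whenever $m$ is large and $d>sm$. Choose $\tau>0$ with $\mu-180\tau>s$; note that $\tau<1/11$. Put

$$\psi(m,d)=55m^2-\tfrac12\,d_+^2+\tfrac52\,(d-10m)_+^2 .$$

This function has three properties:

- $\psi(m,d)>0$ when $m>0$ and $d<\mu m$;
- $\ell(mP,d-179)=\psi(m,d)+O(m+1)$ uniformly for $d\le\mu m$, by Proposition 3.1;
- $(11\,\partial_m+180\,\partial_d)\Phi=180\,\psi$.

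Take $d=\lfloor\mu m\rfloor$ in the telescoping sum

$$\ell(mS,d)=\sum_{n=0}^{\lfloor m/11\rfloor}\delta(m-11n,\,d-180n).$$

For large $m$, the terms with $n\le\tau m$ vanish by the choice of $s$ and $\tau$. Since $180/11>\mu$, every term satisfies $d-180n\le\mu(m-11n)$. Bounding the remaining terms by (4) and passing to Riemann sums gives

$$\begin{aligned}\limsup_{m\to\infty}\frac{\ell(mS,\lfloor\mu m\rfloor)}{m^3}&\le\int_\tau^{1/11}180\,\psi(1-11x,\,\mu-180x)\,dx\\&<\int_0^{1/11}180\,\psi(1-11x,\,\mu-180x)\,dx=\Phi(1,\mu).\end{aligned}$$

The last equality uses $\Phi(0,\mu-180/11)=0$. This contradicts Lemma 5.1.

So $(p_m)$ has the irrational slope $\mu$. By Lemma 2.2, $(1-t^{11}q^{180})\operatorname{Ehr}_S$ is not D-finite, and hence neither is $\operatorname{Ehr}_S$.

Finally, the free join formula of [RR, §1.2] states that

$$\operatorname{Ehr}_{Q*Q'}=\frac{1-t}{1-qt}\operatorname{Ehr}_Q\operatorname{Ehr}_{Q'}.$$

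Taking the free join with a point $n-3$ times turns $S$ into a lattice $n$-simplex with series $\operatorname{Ehr}_S/(1-qt)^{n-3}$. This series is not D-finite either. ∎
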